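# The exact range of the low-energy *c* and *s* separation of the Hubbard chain in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which mixtures of charge and spin occur as the low-energy $c$ and $s$ modes of the repulsive Hubbard chain in a magnetic field. The generators are proportional to $\hat\rho_\uparrow+p\hat\rho_\downarrow$ and $\hat\rho_\downarrow-q\hat\rho_\uparrow$. We prove that $(p,q)$ fills exactly the triangle $0<q<p<1$, and that it fixes the whole dressed-charge matrix. The spin-dependent factor $\Delta$ of the electronic-density commutator is never diagonal. It lies, as a quadratic form, between a half-filled and a fully polarized value, and by itself it determines both generators. We obtain optimal bounds on $\Delta$ and on the principal correlation exponents, valid at every coupling, density and magnetization. We also prove that the densities fix the Bethe-ansatz integration limits uniquely at finite magnetization, a point left open by Lieb and Wu.

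## I. INTRODUCTION

In a one-dimensional metal at zero magnetic field, long-wavelength charge and spin fluctuations propagate independently. A field couples them. For the Hubbard chain, which is solvable by the Bethe ansatz (BA) [1], the resulting gapless modes $c$ and $s$ are governed by a $2\times2$ dressed-charge matrix [2,3]. Carmelo and Castro Neto [4] used this matrix to express the generators of the two modes through the electronic densities, and to obtain the spin-dependent factor $\Delta$ of the density commutator. They evaluated both in several limits. For intermediate parameters they stated that the generators mix charge and spin and that $\Delta$ is in general non-diagonal. Equivalent formulas underlie the bosonized description of the model [5,6].

However, these formulas contain the solution of coupled integral equations. What is known about their values comes from limiting cases or from numerical work. Hikihara, Furusaki and Matveev [7] computed the diagonal entries of $\Delta$ and $\Delta^{-1}$, which control impurity scattering. Frahm and Vekua [8] studied the mixing at the Mott transition. The exponents of the polarized attractive chain were computed numerically in Ref. [9], and recent analytic work on its continuum limit treats weak and strong binding [10].

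On the rigorous side, Lieb and Wu [11] proved existence, positivity and monotonicity of the root densities. They left open whether the densities determine the integration limits at nonzero magnetization. Bounds on the scalar dressed charge of the XXZ chain were proved in Ref. [12]. We know of no corresponding result for the matrix problem.

In this paper we solve that problem for all $U>0$, densities $0<n<1$ and spin densities $0<m<n$. Our main results are the following.

1. The generators are parametrized one-to-one by an explicit open triangle, Eq. (19).
2. The matrix $\Delta$ obeys the two-sided inequality (22). This gives the optimal constants in Eqs. (24)–(26) and in the Table.
3. The two numbers $\Delta_{\rho\rho}$ and $\det\Delta$ fill a second triangle, Eq. (28), and determine the generators.

We borrow two tools. One is the positive-kernel form of the BA equations due to Lieb and Wu [11]. The other is differentiation with respect to the integration limits, which is familiar for one-component models [13,14]. The new point is that the resulting differential equations have coefficients of fixed sign.

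In Sec. II we set up the equations and find the signs of their solutions. The differential equations and the uniqueness of the integration limits are derived in Sec. III. Sections IV, V and VI treat the generators, the commutator and the exponents. Section VII contains concluding remarks, and the limiting values used in the proofs are derived in the Appendix.

## II. THE INTEGRAL EQUATIONS FOR THE GENERATORS

We consider the chain of $N_a$ sites

$$\hat H=-t\sum_{j,\sigma}\left(c^\dagger_{j\sigma}c_{j+1\sigma}+{\rm h.c.}\right)+U\sum_j\hat n_{j\uparrow}\hat n_{j\downarrow},\qquad u=\frac{U}{4t},\tag{1}$$

with $n=n_\uparrow+n_\downarrow$ and $m=n_\uparrow-n_\downarrow$ set by a chemical potential and a field. Let $\iota=\pm1$ label right and left movers. At the smallest momentum and in the low-energy subspace, the electronic densities and the generators $\hat\rho_{\alpha\iota}$, $\alpha=c,s$, obey [4]

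$$\hat\rho_{\sigma\iota}=\sum_\alpha X_{\alpha\sigma}\hat\rho_{\alpha\iota},\qquad[\hat\rho_{\sigma\iota}(k),\hat\rho_{\sigma'\iota}(-k)]=\Delta_{\sigma\sigma'}\frac{\iota kN_a}{2\pi},\qquad\Delta=X^TX.\tag{2}$$

In the notation of Ref. [4], $X_{\alpha\uparrow}=\xi^1_{\alpha c}-\xi^1_{\alpha s}$ and $X_{\alpha\downarrow}=\xi^1_{\alpha s}$. We take Eq. (2) and the thermodynamic limit of the BA as given. Our results on $X$ and $\Delta$ are proved from the integral equations that follow, with no further assumption.

Let $Q$ and $ub$ be the limits of the ground-state momenta and spin rapidities, and put $a=\sin Q/u$. Let $K$ denote convolution with $K(x)=1/[\pi(1+x^2)]$. Let $A$ and $B$ denote multiplication by the indicator functions of $[-a,a]$ and $[-b,b]$, and put $\bar A=1-A$, $\bar B=1-B$. For a vector $h=(h_\uparrow,h_\downarrow)$ the dressed-charge equations [2,3] read, in the variable $x=\sin k/u$,

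$$f=h_\uparrow+KBg,\qquad g=h_\downarrow-h_\uparrow+KAf-K^2Bg,\qquad Xh=\begin{pmatrix}f(a)\\ g(b)\end{pmatrix}.\tag{3}$$

The right-hand sides define the even functions $f$ and $g$ on the whole line. The matrix $X$ depends on $U$, $n$ and $m$ only through $(a,b)$.

We use the labels $\uparrow,\downarrow,\rho,z$ for $h=(1,0),(0,1),(1,1),(1,-1)$, and write $X_{\alpha h}=(Xh)_\alpha$ and $\Delta_{hh'}=h^T\Delta h'$. Thus $\rho$ refers to charge and $z$ to spin.

Since $K1=1$, Eq. (3) is the case $(\phi,\psi)=(h_\uparrow,h_\downarrow)$ of the system

$$f=\phi+KBg,\qquad g=\psi-K\bar Af.\tag{4}$$

Following Ref. [11], we introduce $S=K(1+K^2)^{-1}$ and $R=SK$, so that $(1+K^2)^{-1}=1-R$. The kernel of $S$ is $1/[4\cosh(\pi x/2)]$. Hence $S$ and $R$ have positive kernels of integral $1/2$. Eliminating $f$ gives

$$g=(1-R)\psi-S\bar A\phi+Tg,\qquad T=R\bar B+SAKB.\tag{5}$$

The kernel of $T$ lies between $0$ and that of $R$, so $\|T\|\le1/2$ on $L^\infty$ and on $L^2$. Therefore Eq. (4) has a unique bounded solution, and $(1-T)^{-1}$ preserves positivity.

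On bounded functions with bounded derivative, $KA$ and $KB$ are continuously differentiable in $a$ and $b$ in operator norm. It follows that $X$ is continuously differentiable for $a,b\ge0$.

We also need a second form of the equation for $f$. Insert $Kg=h_\downarrow-K^2\bar Af$ in $f=h_\uparrow+Kg-K\bar Bg$ and apply $1-R$. This gives

$$f=\tfrac12(h_\uparrow+h_\downarrow)+RAf-S\bar Bg.\tag{6}$$

Now let $a,b>0$. The source term in Eq. (5) equals $1/2$, $-S\bar A1$ and $SA1$ for $h=\,\downarrow$, $\uparrow$ and $\rho$, respectively. Thus $g_\downarrow>1/2$, $g_\uparrow<0$ and $g_\rho>0$. Equation (4) then gives $f_\downarrow>0$, $f_\uparrow<1$, $f_\rho>1$ and $g_\downarrow<1$. Since $g_z<0$, Eq. (6) gives $f_z>0$. Altogether,

$$0<f_\downarrow<f_\uparrow<1<f_\uparrow+f_\downarrow,\qquad0<-g_\uparrow<g_\downarrow<1.\tag{7}$$

In particular $X_{c\uparrow}$ and $X_{s\downarrow}$ exceed $1/2$. We define

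$$p=-\frac{X_{s\uparrow}}{X_{s\downarrow}},\qquad q=\frac{X_{c\downarrow}}{X_{c\uparrow}},\qquad D=\det X=X_{c\uparrow}X_{s\downarrow}(1+pq).\tag{8}$$

By Eq. (7), $p$ and $q$ lie in $(0,1)$ and $D>0$.

## III. DEPENDENCE ON THE PSEUDO-FERMI POINTS

Let $(G_{cc},G_{sc})(\cdot,y)$ solve Eq. (4) with $\phi=0$ and $\psi=K(\cdot-y)$. Let $(G_{cs},G_{ss})(\cdot,y)$ solve it with $\phi=K(\cdot-y)$ and $\psi=0$. As operators,

$$\begin{aligned}G_{sc}&=(1+K\bar AKB)^{-1}K,&G_{cc}&=KBG_{sc},\\G_{cs}&=(1+KBK\bar A)^{-1}K,&G_{ss}&=-K\bar AG_{cs}.\end{aligned}\tag{9}$$

The identity $L(1+ML)^{-1}=(1+LM)^{-1}L$ shows that $G_{cs}(x,y)=G_{sc}(y,x)$ and that $G_{cc}$ is symmetric. All four kernels are invariant under $(x,y)\to(-x,-y)$.

By Eq. (5), $G_{sc}=(1-T)^{-1}S$ has a positive kernel. Hence $G_{cs}>0$, $G_{cc}>0$ and $G_{ss}<0$, and the four numbers

$$\gamma=G_{cs}(a,b),\quad w=G_{cs}(a,-b),\quad r_c=G_{cc}(a,-a),\quad r_s=-G_{ss}(b,-b)\tag{10}$$

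are positive.

Moreover $\gamma>w$. To see this, consider odd functions that are non-negative for $x>0$. The operators $K$ and $S$ preserve this class, because their kernels decrease with $|x|$. So do $A$, $B$ and $\bar B$, and therefore $T$. Applying $(1-T)^{-1}$ to $S(x-a)-S(x+a)$ gives $\gamma-w\ge S(b-a)-S(b+a)>0$.

Put $F_c=f$ and $F_s=g$. We differentiate Eq. (4) with respect to $a$, $b$ and $x$, integrating by parts in the last case. Each derivative solves Eq. (4) with sources located at the endpoints, so

$$\begin{aligned}\partial_aF_\alpha(x)&=f(a)\,[G_{\alpha c}(x,a)+G_{\alpha c}(x,-a)],\\\partial_bF_\alpha(x)&=g(b)\,[G_{\alpha s}(x,b)+G_{\alpha s}(x,-b)],\\\partial_xF_\alpha(x)&=-f(a)\,[G_{\alpha c}(x,a)-G_{\alpha c}(x,-a)]-g(b)\,[G_{\alpha s}(x,b)-G_{\alpha s}(x,-b)].\end{aligned}\tag{11}$$

In the total derivatives of $f(a)$ and $g(b)$, the terms $G_{cc}(a,a)$ and $G_{ss}(b,b)$ cancel. We are left with

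$$\partial_aX=\begin{pmatrix}2r_c&w-\gamma\\w+\gamma&0\end{pmatrix}X,\qquad\partial_bX=\begin{pmatrix}0&w+\gamma\\w-\gamma&-2r_s\end{pmatrix}X.\tag{12}$$

Taking traces of the coefficient matrices,

$$\partial_a\ln D=2r_c>0,\qquad\partial_b\ln D=-2r_s<0.\tag{13}$$

We next relate $(a,b)$ to the densities. With $x_k=\sin k/u$, the ground-state root densities obey [1]

$$\varrho_c(k)=\frac1{2\pi}+\frac{\cos k}{u}(KB\varrho_s)(x_k),\qquad\varrho_s=\int_{-Q}^QK(\cdot-x_k)\varrho_c(k)\,dk-K^2B\varrho_s,\tag{14}$$

with $n=\int_{-Q}^Q\varrho_c$ and $n_\downarrow=\int B\varrho_s$. Both densities are strictly positive for $0<Q\le\pi$ and $b>0$ (Ref. [11], Theorem 1 and Lemma 3).

Put $F=KB\varrho_s$. Then $(F,\varrho_s)$ solves Eq. (4) with $\phi=0$ and $\psi=\int_{-Q}^QK(\cdot-x_k)\,dk/2\pi$. For the solution $(f,g)$ of Eq. (3) we therefore have

$$\int_{-Q}^Q[f(x_k)-h_\uparrow]\frac{dk}{2\pi}=\int(\varrho_s+K\bar AF)\,Bg=h_\downarrow n_\downarrow-h_\uparrow\int\bar AF.$$

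Since $\int F=n_\downarrow$ and $n=Q/\pi+\int AF$, this means

$$h_\uparrow n_\uparrow+h_\downarrow n_\downarrow=\int_{-Q}^Qf(x_k)\frac{dk}{2\pi}.\tag{15}$$

Differentiating, with Eq. (11) and the symmetries of the kernels, gives the familiar relations

$$\partial_Qn_\sigma=2\varrho_c(Q)X_{c\sigma},\qquad\partial_bn_\sigma=2\varrho_s(b)X_{s\sigma}.\tag{16}$$

At fixed $b$, $n$ thus increases strictly with $Q$. It goes from $0$ at $Q=0$ to $1$ at $Q=\pi$, where $a=0$ and $f_\rho=1$. Each level set of $n$ is therefore a single curve $Q(b)$, $0<b<\infty$. Along it,

$$\frac{dQ}{db}=-\frac{\varrho_s(b)X_{s\rho}}{\varrho_c(Q)X_{c\rho}}<0,\qquad\frac{dm}{db}=-\frac{4\varrho_s(b)D}{X_{c\rho}}<0.$$

As $b\to0$ we have $m\to n$. As $b\to\infty$ we have $f_z\to0$ locally uniformly (see the Appendix), so $m\to0$ by Eq. (15).

We conclude that *for every $U>0$, the map $(Q,b)\mapsto(n,m)$ is a diffeomorphism of $(0,\pi)\times(0,\infty)$ onto $0<m<n<1$.* This settles the uniqueness question of Ref. [11]. It also shows that $(a,b)$ covers the whole open quadrant as $U$, $n$ and $m$ vary.

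## IV. THE RANGE OF THE $c$ AND $s$ GENERATORS

Inverting Eq. (2), the generators read

$$\hat\rho_{c\iota}=\frac{X_{s\downarrow}}D\left(\hat\rho_{\uparrow\iota}+p\,\hat\rho_{\downarrow\iota}\right),\qquad\hat\rho_{s\iota}=\frac{X_{c\uparrow}}D\left(\hat\rho_{\downarrow\iota}-q\,\hat\rho_{\uparrow\iota}\right).\tag{17}$$

Let $\ell=a+b$ and $\tau=b-a$. Equation (12) gives

$$dp=\frac D{X_{s\downarrow}^2}(\gamma\,d\tau-w\,d\ell),\qquad dq=\frac D{X_{c\uparrow}^2}(\gamma\,d\tau+w\,d\ell).\tag{18}$$

The Jacobian is a nonzero multiple of $\gamma w$, so $(a,b)\mapsto(p,q)$ is a local diffeomorphism.

The map is also injective. Join two distinct points by a segment, oriented so that $\ell$ does not decrease. If $\tau$ does not decrease either, $q$ increases strictly along the segment. Otherwise $p$ decreases strictly.

To find the image, note that

$$(XX^T)_{cs}=X_{c\uparrow}X_{s\downarrow}(q-p).$$

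The matrix $XX^T$ has the same eigenvalues as $\Delta$. By Eq. (A4) it tends to the identity as $a\to\infty$, uniformly in $b$, so $p-q\to0$ in that limit. By Eq. (18), $p-q$ decreases strictly with $\ell$ at fixed $\tau$. Hence $p>q$ everywhere, and the image is an open subset of the triangle $0<q<p<1$.

The image is also closed in that triangle. A sequence $(a,b)$ with no limit point in the open quadrant has a subsequence of one of three kinds:

- $a\to\infty$. Then $p-q\to0$.
- $a$ is bounded and $b\to\infty$. Then $1-p=X_{s\rho}/X_{s\downarrow}\to0$ by Eq. (A5).
- $(a,b)$ converges to a point on an axis. Then $q\to0$ or $p\to1$ by Eqs. (A1) and (A2).

In each case $(p,q)$ approaches the boundary of the triangle. Since the triangle is connected, we have proved that *$(a,b)\mapsto(p,q)$ is a diffeomorphism of the open quadrant onto*

$$0<q<p<1.\tag{19}$$

Every pair of directions allowed by Eq. (19) occurs in some ground state, and no other pair does. The two directions also fix the normalizations in Eq. (17), and hence $\Delta$.

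In terms of the charge and spin operators $\hat\rho_\rho=\hat\rho_\uparrow+\hat\rho_\downarrow$ and $\hat\rho_z=\hat\rho_\uparrow-\hat\rho_\downarrow$, the result is

$$\hat\rho_c\propto\hat\rho_\rho+\epsilon_c\,\hat\rho_z,\qquad\hat\rho_s\propto\hat\rho_z-\epsilon_s\,\hat\rho_\rho,\qquad0<\epsilon_c<\epsilon_s<1,\tag{20}$$

where $\epsilon_c=(1-p)/(1+p)$ and $\epsilon_s=(1-q)/(1+q)$. Neither admixture vanishes anywhere in the phase. The charge admixture of the $s$ mode always exceeds the spin admixture of the $c$ mode.

The six limits tabulated in Ref. [4] all lie on the boundary of the triangle. The vertex $(0,0)$ is the limit $U\to0$ at finite magnetization, and $(1,1)$ is zero field. The vertex $(1,0)$ is the polarized dilute limit. The sides $q=0$ and $p=1$ are full polarization and half filling. The interior of the third side, $p=q$, is approached only as $a\to\infty$, which requires $U\to0$. That side interpolates between the two non-commuting weak-coupling limits of Ref. [4].

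Since $\gamma>w$, both $p$ and $q$ increase with $b$ and decrease with $a$. This has two consequences. First, Eq. (A1) and $a\le1/u$ give

$$p>\frac2\pi\arctan u.$$

This bound is approached at full polarization for $n=1/2$.

Second, Eq. (15) and $f_\rho>1$ give $Q<\pi n$. For $n\le1/2$, raising $m$ at fixed $U$ and $n$ therefore raises $a$ and lowers $b$. At these densities $\epsilon_c$, $\epsilon_s$ and $\det\Delta=D^2$ all increase strictly with the magnetization.

## V. THE ELECTRONIC-DENSITY COMMUTATOR

The coefficient $\gamma$ enters Eq. (12) antisymmetrically and drops out of $\Delta=X^TX$:

$$\partial_a\Delta_{hh}=4X_{ch}(r_cX_{ch}+wX_{sh}),\qquad\partial_b\Delta_{hh}=4X_{sh}(wX_{ch}-r_sX_{sh}).\tag{21}$$

In the difference of these two equations $w$ cancels as well, and

$$(\partial_a-\partial_b)\Delta_{hh}=4r_cX_{ch}^2+4r_sX_{sh}^2>0\qquad(h\ne0).$$

Integrating along the line $a+b=\ell$, we find that *as quadratic forms,*

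$$\Delta(0,a+b)<\Delta(a,b)<\Delta(a+b,0).\tag{22}$$

The reversed inequalities hold for the inverses. The lower bound is a half-filled value and the upper bound is a fully polarized one. By Eqs. (A1) and (A2) they are

$$\begin{aligned}\Delta_{hh}(\ell,0)&=h_\uparrow^2+(h_\downarrow-\theta h_\uparrow)^2,\\(\Delta^{-1})_{hh}(\ell,0)&=(h_\uparrow+\theta h_\downarrow)^2+h_\downarrow^2,\\\Delta_{hh}(0,\ell)&=[(1-\nu)h_\uparrow+\nu h_\downarrow]^2+\zeta^2(h_\uparrow-h_\downarrow)^2,\\(\Delta^{-1})_{hh}(0,\ell)&=(h_\uparrow+h_\downarrow)^2+\zeta^{-2}[(1-\nu)h_\downarrow-\nu h_\uparrow]^2.\end{aligned}\tag{23}$$

Here $\theta=(2/\pi)\arctan(1/\ell)\in(0,1)$. The numbers $\zeta$ and $\nu$ are the dressed charge and the down-spin fraction of the Heisenberg chain with rapidity limit $\ell$. In the Appendix we prove

$$0<\nu<\tfrac12,\qquad\tfrac12<\zeta^2<1,\qquad\zeta>1-\nu,\qquad\zeta^2+\nu^2>\tfrac34.$$

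Taking $h=\,\uparrow,\downarrow,\rho,z$ in Eqs. (22) and (23), we obtain

$$\begin{gathered}\tfrac34<\Delta_{\uparrow\uparrow}<2,\qquad\tfrac34<\Delta_{\downarrow\downarrow}<1,\qquad1<\Delta_{\rho\rho}<2,\qquad2<\Delta_{zz}<5,\\1<(\Delta^{-1})_{\uparrow\uparrow}<\tfrac32,\qquad1<(\Delta^{-1})_{\downarrow\downarrow}<2,\\2<(\Delta^{-1})_{\rho\rho}<5,\qquad1<(\Delta^{-1})_{zz}<2.\end{gathered}\tag{24}$$

The determinants of the two bounds in Eq. (22) are $\zeta^2$ and $1$, so $\frac12<\det\Delta<1$.

For the off-diagonal entry, the bilinear form of Eq. (21) gives

$$\partial_a\Delta_{\uparrow\downarrow}=4r_cX_{c\uparrow}X_{c\downarrow}+2wX_{c\uparrow}X_{s\downarrow}(1-pq)>0.$$

By Eq. (A4), $\Delta_{\uparrow\downarrow}\to0$ as $a\to\infty$. At $a=0$ it equals $\nu(1-\nu)-\zeta^2>-1$. Thus *the commutator is never diagonal*:

$$-1<\Delta_{\uparrow\downarrow}<0.\tag{25}$$

We can also bound the eigenvalues $\lambda$ of $\Delta$. The matrix $\Delta(\ell,0)$ has determinant $1$ and trace less than $3$, so its eigenvalues are below $(3+\sqrt5)/2$.

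The matrix $\Delta^{-1}(0,\ell)$ has a positive off-diagonal entry, and its $\downarrow\downarrow$ entry is the larger diagonal one. Its top eigenvector therefore has $0\le h_\uparrow\le h_\downarrow$. On such vectors $\zeta>1-\nu$ gives

$$(\Delta^{-1})_{hh}(0,\ell)<(h_\uparrow+h_\downarrow)^2+h_\downarrow^2\le\frac{3+\sqrt5}2|h|^2.$$

Hence

$$\frac{3-\sqrt5}2<\lambda<\frac{3+\sqrt5}2,\qquad\text{that is,}\qquad\Delta+\Delta^{-1}<3.\tag{26}$$

All these constants are optimal. Each is reached at one of the three limiting matrices

$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad\begin{pmatrix}3/4&-1/4\\-1/4&3/4\end{pmatrix}.$$

These correspond to $a\to\infty$, $(a,b)\to(0,0)$ and $(a,b)\to(0,\infty)$.

In a general two-component liquid, $\Delta=X^TX$ determines $X$ only up to an orthogonal transformation of the modes. We now show that the Hubbard chain has no such freedom.

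Fix $D_0\in(1/\sqrt2,1)$. The function $D(0,b)=\zeta(b)$ decreases strictly from $1$ to $1/\sqrt2$, so it equals $D_0$ at a single point $b_0$. At fixed $b$, $D$ increases strictly with $a$ and tends to $1$. The level set $D=D_0$ is therefore one curve $a(b)$, $b>b_0$. It starts at $(0,b_0)$, and by Eq. (13) it has slope $r_s/r_c$. By Eq. (A4), $a(b)$ stays bounded as $b\to\infty$.

Along this curve, Eq. (21) gives

$$\frac{d\Delta_{\rho\rho}}{db}=4r_s\left(X_{c\rho}^2-X_{s\rho}^2\right)+4w\left(1+\frac{r_s}{r_c}\right)X_{c\rho}X_{s\rho}>0,\tag{27}$$

because $X_{c\rho}>1>X_{s\rho}>0$. The initial value of $\Delta_{\rho\rho}$ is $1$, and by Eq. (A6) its final value is $2D_0^2$. It follows that *$(a,b)\mapsto(\Delta_{\rho\rho},\det\Delta)$ is a diffeomorphism of the open quadrant onto*

$$1<\Delta_{\rho\rho}<2\det\Delta<2.\tag{28}$$

The equal-time commutator thus determines both generators completely. No knowledge of $U$, $n$, $m$ or the mode velocities is needed.

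## VI. CORRELATION EXPONENTS

Consider an operator that changes the electron numbers by $N=(N_\uparrow,N_\downarrow)$. In the conformal description [3], its correlation function is a sum of terms labelled by $J=(J_\uparrow,J_\downarrow)$, with $J_\sigma\equiv N_\sigma/2$ modulo $1$. Each term has momentum $2\sum_\sigma J_\sigma k_{F\sigma}$ and decays with distance as $|j|^{-2x}$. Apart from non-negative integers added by descendants,

$$x=\Delta_{JJ}+\tfrac14(\Delta^{-1})_{NN}.\tag{29}$$

The Table follows from Eqs. (24) and (26). For the one-electron lower bound we use

$$\Delta+\Delta^{-1}-2=(\Delta-1)\Delta^{-1}(\Delta-1),$$

whose diagonal entries are positive by Eq. (25). The anomalous exponent $2x-1$ at $k_{F\sigma}$ therefore ranges exactly over $(0,1/2)$, for either spin.

Pairing is never enhanced for $U>0$. Equal-spin pairs have $x\ge(\Delta^{-1})_{\sigma\sigma}>1$. For $N=(1,1)$ the Cauchy–Schwarz inequality gives $x\ge|J_\uparrow+J_\downarrow|$, which is an integer. If this integer vanishes, then $x\ge[\Delta_{zz}+(\Delta^{-1})_{\rho\rho}]/4>1$. So $x\ge1$ in every pair channel. In contrast, the $2k_{F\downarrow}$ density wave and the transverse spin correlation always have $x<1$.

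The dimensions of weak impurity backscattering and of weak tunneling are $\Delta_{\sigma\sigma}$ and $(\Delta^{-1})_{\sigma\sigma}$ [7]. By Eq. (24), minority-spin backscattering is always relevant, and tunneling is always irrelevant for both spins.

For the majority spin, Eqs. (7) and (21) give $\partial_b\Delta_{\uparrow\uparrow}<0$. By Eqs. (A1) and (A6), $\Delta_{\uparrow\uparrow}$ exceeds $1$ at $b=0$ and tends to $[1+D(a,\infty)^2]/2<1$ as $b\to\infty$. Hence for each $a$ there is exactly one threshold $b_*(a)$ below which majority-spin backscattering is irrelevant. This is the boundary of the spin-filtering regime found in Ref. [7].

Finally, a particle-hole transformation of the up spins maps $(U,n,m)$ to $(-U,1-m,1-n)$. It turns the spin-flip operator into the on-site pair operator. For every attraction and all $0<m<n<1$, the pair correlation at momentum $k_{F\uparrow}-k_{F\downarrow}$ therefore has $1/2<x<1$, and the corresponding susceptibility diverges. This is the Fulde–Ferrell–Larkin–Ovchinnikov channel studied numerically in Ref. [9].

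## VII. CONCLUDING REMARKS

We have found the exact range of the $c$ and $s$ generators of the Hubbard chain. The limiting cases of Ref. [4] lie on the boundary of a triangle, and the two-mode phase fills its interior. The density commutator is non-diagonal throughout that phase, obeys optimal bounds, and determines the generators. These results follow from the positivity of one kernel and from the differential equations (12).

Our proofs concern the BA integral equations. We have not rederived the operator relations (2) or the exponent formula (29) from the finite lattice. We have also not proved the stronger numerical finding of Ref. [9], that the pair channel dominates all others for $U<0$.

## APPENDIX: LIMITING VALUES OF THE MATRIX $X$

For $b=0$, Eq. (4) gives $f=h_\uparrow$ and

$$X=\begin{pmatrix}1&0\\-\theta&1\end{pmatrix},\qquad\theta=\frac2\pi\arctan\frac1a.\tag{A1}$$

For $a=0$ we have $f_\rho=1$ and $g_\rho=0$, so

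$$X=\begin{pmatrix}1-\nu&\nu\\-\zeta&\zeta\end{pmatrix},\qquad\zeta=g_\downarrow(b),\quad\nu=f_\downarrow(0),\quad g_\downarrow=1-K^2Bg_\downarrow.\tag{A2}$$

For $b>0$, the positivity of $f_\downarrow$ and $f_z$ gives $0<\nu<1/2$.

The limits at infinity follow from a quadratic identity. Since $f$ and $g$ are even, Eq. (4) gives

$$\begin{aligned}f'(x)&=\int_0^b[K'(x-y)+K'(x+y)]\,g(y)\,dy,\\g'(y)&=\int_a^\infty[K'(x-y)-K'(x+y)]\,f(x)\,dx.\end{aligned}$$

We subtract $\int_a^\infty2ff'$ from $\int_0^b2gg'$ and use $f(\infty)=h_\uparrow$. The terms in $K'(x-y)$ cancel, and

$$\Delta_{hh}=h_\uparrow^2+g(0)^2+4\int_a^\infty\!dx\int_0^b\!dy\,f(x)g(y)\,|K'(x+y)|.\tag{A3}$$

By Eq. (7), $|f|$ and $|g|$ are at most $|h_\uparrow|+|h_\downarrow|$. Both the double integral and $g(0)-h_\downarrow$ are then bounded by a constant times $\int_a^\infty K$. Hence

$$\Delta=1+O(1/a)\quad\text{as }a\to\infty,\text{ uniformly in }b.\tag{A4}$$

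Now let $b\to\infty$ with $a$ bounded. From $T\le R$ we have

$$0\le g_\rho\le(1-R)^{-1}SA1=KA1,$$

so $X_{s\rho}\to0$. Equation (6) reads $f_z=RAf_z+S\bar B|g_z|$. Its last term tends to zero locally uniformly, and $\|RA\|\le1/2$, so $f_z\to0$ locally uniformly. By dominated convergence $g_z(0)\to-1$ and the double integral in Eq. (A3) vanishes for $h=z$. Thus $\Delta_{zz}\to2$, and

$$X_{s\rho}\to0,\qquad X_{cz}\to0,\qquad X_{sz}\to-\sqrt2.\tag{A5}$$

This reproduces the known zero-field form [2,3]. Since $2D=X_{cz}X_{s\rho}-X_{c\rho}X_{sz}$, we also get

$$\Delta_{\rho\rho}-2D^2\to0,\qquad\Delta_{\rho z}\to0,\qquad\Delta_{zz}\to2.\tag{A6}$$

At $a=0$, Eqs. (13) and (A5) show that $\zeta$ decreases strictly from $1$ to $1/\sqrt2$.

It remains to prove $\zeta>1-\nu$ and $\zeta^2+\nu^2>3/4$. We set $a=0$, write $g=g_\downarrow$, and distinguish two cases.

**The case $0<b\le2$.** We have $\nu=\int_{-b}^bKg$ and $1-\zeta=\int_{-b}^b\kappa g$, where

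$$\kappa(y)=\frac1\pi\left[\frac1{4+(b-y)^2}+\frac1{4+(b+y)^2}\right]\ge\frac2{\pi(4+b^2+y^2)}\ge\frac{K(y)}4.$$

Put $I_1=\pi^{-1}\arctan b$ and $I_2=2\pi^{-1}\arctan(b/2)$. Then $\int_{-b}^b\kappa=I_1$ and $\int_{-b}^bK=2I_1$. On $[-b,b]$ we have $I_1\le K^2B1\le I_2$.

Let $g_+$ and $g_-$ be the maximum and minimum of $g$ on $[-b,b]$. Equation (A2) gives $g_++I_1g_-\le1\le g_-+I_2g_+$, so

$$\frac{g_+}{g_-}\le\frac{1-I_1}{1-I_2}=1+\frac{I_2-I_1}{1-I_2}.$$

Both $I_2$ and $I_2-I_1$ increase with $b$. The ratio is therefore at most its value at $b=2$, which is $2(1-\pi^{-1}\arctan2)<1.3$. Using $\nu\ge2I_1g_-$, we find

$$1-\zeta-\frac\nu4=\int_{-b}^b\left(\kappa-\frac K4\right)g\le\frac{I_1g_+}2<\frac{1.3\,\nu}4.$$

Hence $\zeta>1-0.575\,\nu>1-\nu$. Minimizing over $\nu$ gives $\zeta^2+\nu^2>1/(1+0.575^2)>3/4$.

**The case $b\ge2$.** At $a=0$, Eq. (5) gives $-G_{ss}=(1-T)^{-1}R$, so $r_s\ge R(2b)$. The kernel $2S$ is a probability density with mean $0$ and variance $1$. Jensen's inequality applied to $R=SK$ then gives $R(x)\ge1/[2\pi(2+x^2)]$.

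Therefore $r_s\ge1/(9\pi b^2)$ for $b\ge2$. Integrating Eq. (13) from $b$ to infinity,

$$\zeta^2-\frac12\ge\frac12\ln(2\zeta^2)\ge\frac2{9\pi b}.$$

On the other hand, $g_z=-2g$ at $a=0$. Equation (6) and $g<1$ give

$$\frac12-\nu=(S\bar Bg)(0)\le\frac2\pi e^{-\pi b/2}.$$

Since $e^{\pi b/2}>9b$ for $b\ge2$, we obtain $\zeta^2>1-\nu$. This implies both $\zeta>1-\nu$ and $\zeta^2+\nu^2>1-\nu+\nu^2\ge3/4$.

## REFERENCES

1. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
2. F. Woynarovich, J. Phys. A **22**, 4243 (1989).
3. H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).
4. J. M. P. Carmelo and A. H. Castro Neto, *Magnetic-field and chemical-potential effects on the low-energy separation*, arXiv preprint (May 1996).
5. K. Penc and J. Sólyom, Phys. Rev. B **47**, 6273 (1993).
6. D. C. Cabra *et al.*, Phys. Rev. B **63**, 094406 (2001).
7. T. Hikihara, A. Furusaki and K. A. Matveev, arXiv:cond-mat/0412403.
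8. H. Frahm and T. Vekua, arXiv:0710.4498.
9. A. Lüscher, R. M. Noack and A. M. Läuchli, arXiv:0712.1808.
10. H.-Y. Cui, Y.-H. Yeh, R. G. Hulet, H. Pu, T. Giamarchi and X.-W. Guan, arXiv:2603.13958.
11. E. H. Lieb and F. Y. Wu, Physica A **321**, 1 (2003); arXiv:cond-mat/0207529, Sec. 5.
12. M. Dugave, F. Göhmann and K. K. Kozlowski, SIGMA **10**, 043 (2014).
13. V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
14. Z. Ristivojevic, arXiv:2212.07481.

## TABLE

| Operator | Momentum | $x$ | Exact range |
|---|---|---|---|
| Density | $2k_{F\uparrow}$ | $\Delta_{\uparrow\uparrow}$ | $(3/4,\,2)$ |
| Density | $2k_{F\downarrow}$ | $\Delta_{\downarrow\downarrow}$ | $(3/4,\,1)$ |
| Density | $2k_{F\uparrow}+2k_{F\downarrow}$ | $\Delta_{\rho\rho}$ | $(1,\,2)$ |
| Density | $2k_{F\uparrow}-2k_{F\downarrow}$ | $\Delta_{zz}$ | $(2,\,5)$ |
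| Electron, either spin | $k_{F\sigma}$ | $\frac14(\Delta+\Delta^{-1})_{\sigma\sigma}$ | $(1/2,\,3/4)$ |
| Spin flip | $k_{F\uparrow}+k_{F\downarrow}$ | $\frac14[\Delta_{\rho\rho}+(\Delta^{-1})_{zz}]$ | $(1/2,\,1)$ |
| $\uparrow\downarrow$ pair | $k_{F\uparrow}-k_{F\downarrow}$ | $\frac14[\Delta_{zz}+(\Delta^{-1})_{\rho\rho}]$ | $(1,\,5/2)$ |
| $\uparrow\uparrow$ pair | $0$ | $(\Delta^{-1})_{\uparrow\uparrow}$ | $(1,\,3/2)$ |
| $\downarrow\downarrow$ pair | $0$ | $(\Delta^{-1})_{\downarrow\downarrow}$ | $(1,\,2)$ |

TABLE. Ranges of the dimensions (29) over all $U>0$ and $0<m<n<1$. Each endpoint is reached at one of the three limiting matrices of Sec. V, so by continuity every interior value occurs.
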